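\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\FN}{^{F-N}}
\newcommand{\NR}{^{N-R}}
\newcommand{\ov}{\overline}
\renewcommand{\refname}{Bibliography}

\title{Closed forms and cotangent lifts of graded Lie brackets\\
on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Grabowski and Urba\'nski that the
dual complete lift takes the Fr\"olicher--Nijenhuis bracket of an arbitrary
Lie algebroid to the Schouten bracket on the dual bundle. The difference of
the two sides is linear over closed forms, and two auxiliary variables reduce
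its vanishing to the case of two sections. The embeddings of the
Nijenhuis--Richardson and Fr\"olicher--Nijenhuis brackets into the Schouten
bracket, and the common generalization of the Fr\"olicher--Nijenhuis and
symmetric Schouten brackets, are proved as well.
\end{abstract}

{\small
\noindent Keywords: Lie algebroid, Fr\"olicher--Nijenhuis bracket, Schouten
bracket, cotangent lift, closed form

\noindent MSC 2020: 53D17, 17B70, 17B66, 58A10}

\setcounter{section}{-1}
\section{Introduction}

The dual bundle $E^*$ of a Lie algebroid $E$ carries a linear Poisson tensor
$P$. Grabowski and Urba\'nski \cite{GU} associated with each vector-valued
form $K$ of $E$ two multivector fields on $E^*$, denoted by $\J(K)$ and
$\G(K)=[P,\J(K)]$. They proved that
\[
 \J([K,L]\NR)=[\J(K),\J(L)],\qquad \G([K,L]\FN)=[\G(K),\G(L)].
\]
For $E=TM$ both lifts are injective, so the Nijenhuis--Richardson and
Fr\"olicher--Nijenhuis brackets on $M$ embed into the Schouten bracket on
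$T^*M$ \cite[Theorems 17, 18, 24]{GU}. The first identity is easy. The second
is the substantial one, and our purpose is to prove it more simply.

In \cite{GU} both lifts are expanded, the resulting Schouten brackets are
evaluated, and the terms are regrouped into the lifts of the five summands of
$[K,L]\FN$. A shorter route can be assembled from the literature. It starts
from the operator identity
\[
 [\Li_K,i_L]=i_{[K,L]\FN}-(-1)^{k(l-1)}\Li_{i_LK},
\]
which goes back to \cite{FN} and serves in \cite{Ni} as the definition of the
bracket on a Lie algebroid (see \cite{DY}, and \cite{KS,AN} for its versions
in terms of derived brackets and the big bracket). One takes the commutator
with $d$ and then identifies derivations of forms with linear multivector
fields on $E^*$ \cite{CM}. On this route the expansion reappears when the
operator identity, with its correction term, is matched with the explicit
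formula for the bracket; see \cite[Section 3.4]{KS}.

The proof below needs no such matching. Both sides of the second identity obey
the same Leibniz rule when $L$ is multiplied by a closed form, and they agree
on sections of $E$. This settles the case $E=TM$, where vector-valued forms
are locally generated by vector fields and closed forms. For tangent bundles,
arguments of this kind are known: closed coefficients are used by
Dubois-Violette and Michor \cite[Lemma 3.3]{DM} and in \cite[Theorem 23]{GU},
and Leibniz rules are compared in the proof of \cite[Theorem 3.5]{DM}. A
general Lie algebroid, however, has too few closed forms. A semisimple Lie
algebra, for example, has none in degree one except zero. Our observation is
that
\[
 dt\wedge\mu\otimes X=d(t\mu)\otimes X-d\mu\otimes tX
\]
has closed coefficients for \emph{every} form $\mu$, and that the factor $dt$
can be cancelled if $t$ is a new variable. We have not found this reduction in
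the literature.

In Section 1 we fix the definitions and record two properties of closed forms.
The lifts are treated in Section 2, the main result being
Theorem~\ref{main}. The identity $\Li_{[K,L]\FN}=[\Li_K,\Li_L]$ and the Jacobi
identity for $[\,,]\FN$ are not assumed; they come out as a corollary.
Section 3 concerns the canonical Lie algebroid and covers the remaining
embeddings of \cite[Theorems 23, 24]{GU}. The tangent lifts studied in
\cite{GU} play no role in these theorems and are not discussed.

We take for granted only the definitions of the exterior derivative and of the
linear Poisson structure of a Lie algebroid, and the standard rules for the
Schouten bracket. They are recalled where needed.

\section{Graded brackets and closed forms on a Lie algebroid}

Let $E\to M$ be a Lie algebroid with anchor $\rho$, and let
$\pi\colon E^*\to M$ be the dual bundle. As in \cite{GU}, we write
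$\Phi(\pi)=\Gamma(\bigwedge E^*)$ for the algebra of forms and
$\Phi_1(\pi)=\Gamma(\bigwedge E^*\otimes E)$ for the space of vector-valued
forms. Throughout, $X,Y$ are sections of $E$, and $K,L\in\Phi_1(\pi)$ have
degrees $k,l$. Formulae are often written for simple tensors $K=\mu\otimes X$,
$L=\nu\otimes Y$ and are extended by additivity. Forms act on $\Phi_1(\pi)$
from the right by
\[
 (\nu\otimes Y)\wedge\theta=\nu\wedge\theta\otimes Y .
\]

Choose coordinates $(x^a)$ on $M$ and a local basis $(e_i)$ of sections, with
dual basis $(e^i)$. If $[e_i,e_j]=c_{ij}^me_m$ and
$\rho(e_i)=\rho_i^a\partial_{x^a}$, then the exterior derivative is the
derivation of degree one given by
\begin{equation}\label{d}
 df=\rho_i^a\frac{\partial f}{\partial x^a}\,e^i,\qquad
 de^m=-\tfrac12c_{ij}^m\,e^i\wedge e^j .
\end{equation}
It satisfies $d^2=0$. The contraction $i_K=\mu\wedge i_X$ and the Lie
derivative
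\begin{equation}\label{Lie}
 \Li_K=i_Kd+(-1)^kd\,i_K=\mu\wedge\Li_X+(-1)^kd\mu\wedge i_X
\end{equation}
are graded derivations of $\Phi(\pi)$, of degrees $k-1$ and $k$.

The \emph{Nijenhuis--Richardson} and \emph{Fr\"olicher--Nijenhuis} brackets
are defined by
\begin{align}
 [K,L]\NR={}&\mu\wedge i_X\nu\otimes Y+(-1)^ki_Y\mu\wedge\nu\otimes X,
 \label{NR}\\
 [K,L]\FN={}&\mu\wedge\nu\otimes[X,Y]+\mu\wedge\Li_X\nu\otimes Y
   -\Li_Y\mu\wedge\nu\otimes X\notag\\
 &+(-1)^k\bigl(d\mu\wedge i_X\nu\otimes Y+i_Y\mu\wedge d\nu\otimes X\bigr).
 \label{FN}
\end{align}
The first expression is tensorial. The second is multiplied by $-(-1)^{kl}$
when $K$ and $L$ are interchanged. It depends only on the tensors $K$ and $L$:
whether we multiply $\nu$ or $Y$ by a function $f$, the result is
\[
 f\,[K,L]\FN+\rho(X)(f)\,\mu\wedge\nu\otimes Y
 -df\wedge i_Y\mu\wedge\nu\otimes X,
\]
and the other argument is handled by skew-symmetry.

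\begin{theorem}\label{closed}
Let $\theta\in\Phi(\pi)$ be closed and let $f\in C^\infty(M)$. Then
\begin{itemize}
\item[\rm(a)] $\Li_K\theta$ is closed, and
$[K,L\wedge\theta]\FN=[K,L]\FN\wedge\theta+(-1)^{kl}L\wedge\Li_K\theta$;
\item[\rm(b)] $K\wedge df$ is a finite sum of tensors $X\wedge\eta$, where $X$
is a section and $\eta$ is a closed form.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By \eqref{Lie}, $\Li_K\theta$ is exact. Replace $\nu$ by $\nu\wedge\theta$
in \eqref{FN}. The first, third and fifth terms are simply multiplied by
$\theta$. The other two add up to $\Li_K(\nu\wedge\theta)\otimes Y$, and
$\Li_K$ is a derivation of degree $k$.

(b) We have
$(-1)^k(\mu\otimes X)\wedge df=d(f\mu)\otimes X-d\mu\otimes fX$.
\end{proof}

\section{Cotangent lifts and the Schouten bracket}

For multivector fields $A,B,C$ of degrees $a,b,c$ on a manifold, the Schouten
bracket satisfies
\begin{align}
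 [A,B]&=-(-1)^{(a-1)(b-1)}[B,A],\label{skew}\\
 [A,B\wedge C]&=[A,B]\wedge C+(-1)^{(a-1)b}B\wedge[A,C],\label{left}\\
 [A\wedge B,C]&=A\wedge[B,C]+(-1)^{b(c-1)}[A,C]\wedge B,\label{right}\\
 [A,[B,C]]&=[[A,B],C]+(-1)^{(a-1)(b-1)}[B,[A,C]].\label{jac}
\end{align}
If $A$ is a vector field, then $[A,\cdot\,]$ is the Lie derivative along $A$.

A section $X$ defines a fibrewise linear function $\iota(X)$ on $E^*$. In the
coordinates $x^a$, $\xi_i=\iota(e_i)$, the linear Poisson tensor of $E$ is
(cf.\ \cite{Co,MX})
\begin{equation}\label{P}
 P=\tfrac12c_{ij}^m\,\xi_m\,\partial_{\xi_i}\wedge\partial_{\xi_j}
   +\rho_i^a\,\partial_{\xi_i}\wedge\partial_{x^a},\qquad [P,P]=0 .
\end{equation}
Its Poisson bracket $\{F,F'\}=-[[P,F],F']$ satisfies
$\{\iota(X),\iota(Y)\}=\iota([X,Y])$.

The \emph{vertical lift} of a form $\mu$ is the multivector field $\ov\mu$ on
$E^*$ obtained by replacing each $e^i$ by $\partial_{\xi_i}$. This is an
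injective homomorphism of algebras. Since the coefficients of $\ov\mu$ do not
depend on $\xi$, we have $[\ov\mu,\ov\nu]=0$. The two lifts of \cite{GU} are
\begin{equation}\label{lifts}
 \J(\mu\otimes X)=-\iota(X)\,\ov\mu,\qquad \G(K)=[P,\J(K)] .
\end{equation}
They have degrees $k$ and $k+1$, and $\G$ is called the \emph{dual complete
lift}. We need the following familiar relations (cf.\ \cite[Theorem 15]{GU}).

\begin{theorem}\label{rel}
For every form $\theta$,
\begin{itemize}
\item[\rm(a)] $[\J(K),\ov\theta]=\ov{i_K\theta}$;
\item[\rm(b)] $[P,\ov\theta]=\ov{d\theta}$;
\item[\rm(c)] $[\G(K),\ov\theta]=(-1)^k\,\ov{\Li_K\theta}$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{right}, it suffices to prove (a) for $K=X=X^ie_i$. Both sides of (a)
and (b) are derivations in $\theta$, so we need only compare them for
$\theta=f\in C^\infty(M)$ and $\theta=e^m$. We find
\begin{align*}
 [\J(X),f]&=0, & [\J(X),\partial_{\xi_m}]&=X^m,\\
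 [P,f]&=\rho_i^a\frac{\partial f}{\partial x^a}\,\partial_{\xi_i}, &
 [P,\partial_{\xi_m}]&=-\tfrac12c_{ij}^m\,
   \partial_{\xi_i}\wedge\partial_{\xi_j},
\end{align*}
as required by \eqref{d}. Part (c) follows from (a), (b) and \eqref{Lie},
because \eqref{jac} gives
\[
 [\G(K),\ov\theta]=[P,[\J(K),\ov\theta]]+(-1)^k[\J(K),[P,\ov\theta]].
 \qedhere
\]
\end{proof}

\begin{theorem}\label{NRthm}
The lift $\J$ is injective, and $\J([K,L]\NR)=[\J(K),\J(L)]$.
\end{theorem}

\begin{proof}
Injectivity is clear from $\J(\mu^j\otimes e_j)=-\xi_j\ov{\mu^j}$. The rules
\eqref{skew}--\eqref{right} and Theorem~\ref{rel}(a) give
\begin{align*}
 [\J(K),\J(Y)\ov\nu]
 &=\J(X)\,[\ov\mu,\J(Y)]\wedge\ov\nu+\J(Y)\,[\J(K),\ov\nu]\\
 &=(-1)^k\J(X)\,\ov{i_Y\mu\wedge\nu}+\J(Y)\,\ov{\mu\wedge i_X\nu},
\end{align*}
which is the lift of \eqref{NR}.
\end{proof}

\begin{theorem}\label{main}
For every Lie algebroid and all $K,L\in\Phi_1(\pi)$,
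\[
 \G([K,L]\FN)=[\G(K),\G(L)].
\]
If the anchor is injective, in particular if $E=TM$, then $\G$ is injective.
\end{theorem}

\begin{proof}
Put $\Delta(K,L)=[\G(K),\G(L)]-\G([K,L]\FN)$. This expression is
$\R$-bilinear and graded skew-symmetric.

(1) \emph{Closed forms factor out of $\Delta$.} Let $\theta$ be closed. By
Theorem~\ref{rel}(b), $\G(L\wedge\theta)=\G(L)\wedge\ov\theta$. Hence
\begin{align*}
 [\G(K),\G(L\wedge\theta)]
   &=[\G(K),\G(L)]\wedge\ov\theta+(-1)^{kl}\G(L)\wedge\ov{\Li_K\theta},\\
 \G([K,L\wedge\theta]\FN)
   &=\G([K,L]\FN)\wedge\ov\theta+(-1)^{kl}\G(L)\wedge\ov{\Li_K\theta}.
\end{align*}
The first line is \eqref{left} with Theorem~\ref{rel}(c), and the second is
Theorem~\ref{closed}(a). Thus
$\Delta(K,L\wedge\theta)=\Delta(K,L)\wedge\ov\theta$. By skew-symmetry, for
closed $\eta$ and $\theta$,
\begin{equation}\label{factor}
 \Delta(K\wedge\eta,L\wedge\theta)
 =\pm\,\Delta(K,L)\wedge\ov\eta\wedge\ov\theta .
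\end{equation}

(2) \emph{$\Delta$ vanishes on sections.} Indeed,
$\G(X)=\{\iota(X),\cdot\,\}$ is the hamiltonian vector field of $\iota(X)$, so
$[\G(X),\G(Y)]=\G([X,Y])$. By \eqref{factor} and Theorem~\ref{closed}(b), it
follows that $\Delta(K\wedge df,L\wedge dg)=0$ for all functions $f,g$ on the
base. Using \eqref{factor} again, we obtain
\begin{equation}\label{dfdg}
 \Delta(K,L)\wedge\ov{df}\wedge\ov{dg}=0 .
\end{equation}

(3) \emph{The two factors can be cancelled.} Formula \eqref{dfdg} holds for
every Lie algebroid. We apply it to the product $E\times T\R^2$ over
$M\times\R^2$, taking for $f,g$ the coordinates $s,t$ of $\R^2$. The dual
bundle is $E^*\times T^*\R^2$, with the Poisson tensor
\[
 P+\partial_p\wedge\partial_s+\partial_q\wedge\partial_t,
\]
where $p,q$ are the new fibre coordinates. We regard $K$ and $L$ as tensors of
the product which do not depend on $s,t$. Their bracket \eqref{FN} is then
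unchanged, and the two new terms of the Poisson tensor commute with all
multivector fields coming from $E^*$. So $\Delta(K,L)$ is unchanged too, and
\eqref{dfdg} reads
\[
 \Delta(K,L)\wedge\partial_p\wedge\partial_q=0 .
\]
As $\Delta(K,L)$ is tangent to the factor $E^*$, it is zero.

Finally, suppose that $\G(K)=0$. Theorem~\ref{rel}(c) gives $i_Kdf=0$ for all
$f\in C^\infty(M)$, that is, $(\mathrm{id}\otimes\rho)(K)=0$. If $\rho$ is
injective, then $K=0$.
\end{proof}

No Jacobi identity for \eqref{NR} or \eqref{FN} has been used. For \eqref{NR}
it follows from Theorem~\ref{NRthm}. For \eqref{FN} the same reduction proves
it, even when $\G$ has a kernel.

\begin{corollary}
On every Lie algebroid,
$\Li_{[K,L]\FN}=\Li_K\Li_L-(-1)^{kl}\Li_L\Li_K$, and $[\,,]\FN$ is a graded
Lie bracket.
\end{corollary}

\begin{proof}
For the first assertion, take the Schouten bracket of the identity in
Theorem~\ref{main} with $\ov\theta$, and use \eqref{jac} and
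Theorem~\ref{rel}(c). For the second, omit the superscripts and put
\[
 S(K,L,N)=[K,[L,N]]-(-1)^{kl}[L,[K,N]]-[[K,L],N].
\]
This changes only by a sign under permutations of the arguments, and it
vanishes on three sections. For closed $\theta$, Theorem~\ref{closed}(a) gives
\[
 S(K,L,N\wedge\theta)=S(K,L,N)\wedge\theta\pm
 N\wedge\bigl(\Li_K\Li_L-(-1)^{kl}\Li_L\Li_K-\Li_{[K,L]}\bigr)\theta,
\]
and the last term is zero. So closed forms factor out of $S$. As in step (2),
$S(K,L,N)\wedge df\wedge dg\wedge dh=0$ for all functions $f,g,h$. Passing to
$E\times T\R^3$ as in step (3), we get $S=0$.
\end{proof}

\section{The canonical Lie algebroid}

Now let $E=TM$, so that $P=\partial_{p_a}\wedge\partial_{x^a}$ in canonical
coordinates on $T^*M$. Theorems~\ref{NRthm} and~\ref{main} embed the
Nijenhuis--Richardson and Fr\"olicher--Nijenhuis brackets of $M$ into the
Schouten bracket of $T^*M$. There are two more embeddings, with values in
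forms and in vector-valued forms on $T^*M$.

Let $\widetilde P(\gamma)=i_\gamma P$ for a $1$-form $\gamma$ on $T^*M$. Thus
$\widetilde P(dF)=\{F,\cdot\,\}=-[P,F]$. Following Michor \cite{Mi}, we extend
$\widetilde P$ to a map $R$ which vanishes on functions and satisfies
\[
 R_{\gamma_1\wedge\dots\wedge\gamma_r}=\sum_j(-1)^{j+1}
 \gamma_1\wedge\dots\wedge\widehat{\gamma_j}\wedge\dots\wedge\gamma_r
 \otimes\widetilde P(\gamma_j),
\]
and we put $H_\alpha=R_{d\alpha}$. Grabowski's extension \cite{Gr} of the
Poisson bracket to differential forms is
\begin{equation}\label{ext}
 \{\alpha,\beta\}=\Li_{H_\alpha}\beta+d\Li_{R_\alpha}\beta .
\end{equation}
We use only this definition. Pull-backs of forms from $M$ are written without
$\pi^*$. Define
\[
 \J^*(\mu\otimes X)=\iota(X)\,\mu,\qquad \Hh(K)=H_{\J^*(K)} .
\]

\begin{theorem}\label{Jstar}
The map $\J^*$ is injective, and $\J^*([K,L]\FN)=\{\J^*(K),\J^*(L)\}$.
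\end{theorem}

\begin{proof}
Injectivity follows from $\J^*(\mu^a\otimes\partial_{x^a})=p_a\mu^a$. The
identity is local, so we may take $K=\mu\otimes X$ and $L=\nu\otimes Y$ with
$\mu,\nu$ closed, as in \cite[Lemma 3.3]{DM}. Put $u=\iota(X)$, $v=\iota(Y)$,
$\alpha=u\mu$ and $\beta=v\nu$. Then
\[
 R_\alpha=uR_\mu,\qquad H_\alpha=\mu\otimes\G(X)-du\wedge R_\mu,\qquad
 R_\mu=-\,i_{\partial_{x^a}}\mu\otimes\partial_{p_a}.
\]
The last formula shows that $i_{R_\mu}\beta=0$ and
$i_{R_\mu}d\beta=-i_Y\mu\wedge\nu$. Since $\G(X)$ projects to $X$ and
$\G(X)(v)=\iota([X,Y])$, we get
\begin{align*}
 \Li_{H_\alpha}\beta&=\iota([X,Y])\,\mu\wedge\nu+v\,\mu\wedge\Li_X\nu
    +du\wedge i_Y\mu\wedge\nu,\\
 d\Li_{R_\alpha}\beta&=-d(u\,i_Y\mu\wedge\nu)
    =-du\wedge i_Y\mu\wedge\nu-u\,\Li_Y\mu\wedge\nu .
\end{align*}
The sum is the image of \eqref{FN} under $\J^*$.
\end{proof}

\noindent{\bf Remark.} The symmetric Schouten bracket is the biderivation of
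the algebra of symmetric multivector fields determined by $[X,Y]$,
$[X,f]=X(f)$ and $[f,g]=0$. The multiplicative extension of $\iota$ therefore
embeds it into the Poisson bracket of functions on $T^*M$, which is the part
of \eqref{ext} of degree zero. So \eqref{ext} contains both the symmetric
Schouten bracket and the Fr\"olicher--Nijenhuis bracket. This is the common
generalization found in \cite{GU}.

\medskip
The last embedding is due to Dubois-Violette and Michor
\cite[Theorem 3.5]{DM}. We deduce it from Theorem~\ref{main}.

\begin{theorem}\label{Hthm}
The map $\Hh$ is injective, and $\Hh([K,L]\FN)=[\Hh(K),\Hh(L)]\FN$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the algebra isomorphism from forms to multivector fields on
$T^*M$ which is the identity on functions and $-\widetilde P$ on $1$-forms.
Since $\Lambda(dF)=[P,F]$ and $[P,[P,F]]=0$, it transforms $d$ into
$[P,\cdot\,]$. Moreover $\Lambda(dx^a)=\partial_{p_a}$, so
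$\Lambda(\J^*(K))=-\J(K)$ and $\Lambda(d\J^*(K))=-\G(K)$.

For a function $F$ and a form $\gamma$ on $T^*M$ we have
$\Lambda(i_{R_\gamma}dF)=[F,\Lambda(\gamma)]$. Indeed, both sides are
derivations of degree $-1$ in $\gamma$, which vanish on functions and take
$dF'$ to $\{F',F\}$. The choice $\gamma=d\J^*(K)$ shows that
\begin{equation}\label{conj}
 \Lambda\circ\Li_{\Hh(K)}\circ\Lambda^{-1}=(-1)^k[\G(K),\cdot\,]
\end{equation}
on functions. Both sides are derivations of degree $k$ which commute, in the
graded sense, with $[P,\cdot\,]$. Locally, the elements $F$ and $[P,F]$
generate all multivector fields, so \eqref{conj} holds in every degree.

By \eqref{conj}, \eqref{jac} and Theorem~\ref{main}, the operator
$\Li_{\Hh([K,L]\FN)}$ is the graded commutator of $\Li_{\Hh(K)}$ and
$\Li_{\Hh(L)}$. By the Corollary, applied to the tangent bundle of $T^*M$,
this commutator is also the Lie derivative along $[\Hh(K),\Hh(L)]\FN$. A
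vector-valued form on a manifold is determined by its Lie derivative on
functions, and the identity follows.

If $\Hh(K)=0$, then \eqref{conj} and Theorem~\ref{rel}(c) give $i_Kdf=0$ for
all $f\in C^\infty(M)$. Hence $K=0$.
\end{proof}

\section*{Conclusions}

The homomorphism property of the dual complete lift has been reduced to the
fact that the hamiltonian map preserves brackets. The reduction rests on one
Leibniz rule and on the product with $T\R^2$, which makes up for the closed
forms that a general Lie algebroid lacks. As the Corollary illustrates, it is
not tied to this particular lift. It applies to any multilinear identity for
vector-valued forms that is compatible with such products and from which
closed forms factor out. An identity of this kind needs to be checked only on
sections.

\end{document}
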